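# Emptiness formation probability in periodic free-fermion chains and block Toeplitz determinants with singular symbols

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find, up to a factor $1+o(1)$, the probability that a long block of cells is empty in the ground state of a periodic free-fermion chain with generic finite-range hopping. This probability is a block Toeplitz determinant whose symbol is a projection. Its Gaussian decay rate is the energy of a mixed boundary value problem on the spectral curve, and each Fermi point contributes a universal power and constant. The result covers all periodic Jacobi matrices and solves a problem of Stolze and Garske on the dimerized XX chain, where at half filling the answer is elementary. The formula for the rate is proved without any genericity assumption.

## 1 Introduction

A basic question about a one-dimensional Fermi gas is how likely a long interval is to contain no particles. Consider a chain with $N$ sites per cell and the one-particle Hamiltonian
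$$(Hf)(s)=\sum_{|j|\le d}H_jf(s+j),\qquad H_{-j}=H_j^*,$$
on $\ell^2(\mathbb Z;\mathbb C^N)$. Put $H(z)=\sum H_jz^j$. For $z=e^{i\theta}$, let $\Pi(z)$ be the spectral projection of $H(z)$ for the interval $(\mu,\infty)$. In the ground state with Fermi energy $\mu$, the probability that $n$ consecutive cells, that is $M=nN$ sites, are empty equals
$$P_M=\det\left(\frac1{2\pi}\int_0^{2\pi}e^{i(j-l)\theta}\,\Pi(e^{i\theta})\,d\theta\right)_{j,l=0}^{n-1}.\tag{1}$$

If $N=1$ and $\Pi$ is the indicator of the arc $\alpha\le\theta\le2\pi-\alpha$, a theorem of Widom [16] gives
$$\ln P_n=n^2\ln\cos\frac\alpha2-\frac14\ln\Big(n\sin\frac\alpha2\Big)+c_0+o(1),\qquad c_0=\frac1{12}\ln2+3\zeta'(-1).\tag{2}$$
Shiroishi, Takahashi and Nishiyama [13] applied this to the homogeneous XX chain. For several intervals or arcs, theta functions appear; see Deift, Its and Zhou [7] and Marchal [11].

For $N>1$ the standard theory does not apply. The Szegő–Widom theorem [17] and its extension to piecewise continuous symbols [2] require an invertible symbol. The symbol $e^{-tH(z)}$ of the two-band return amplitude recently computed by Jordan, Gangardt and Abanov [10] is also invertible. In (1), however, $\det\Pi$ vanishes on an arc or identically, and the kernel of $\Pi(z)$ moves with $z$.

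Stolze and Garske [15] studied the simplest case, the dimerized XX (Su–Schrieffer–Heeger) chain. They found Gaussian decay numerically and posed the problem of extending (2) to that chain. To our knowledge, even the rate of decay has not been determined. We solve the problem for any number of bands.

Suppose first that $\det(\lambda-H(z))$ is irreducible, and let $R$ be its compact Riemann surface. The map $\sigma(z,\lambda)=(1/\bar z,\bar\lambda)$ is an antiholomorphic involution of $R$ with fixed set $L=\{|z|=1\}$. The eigenvalues of $H(e^{i\theta})$ are locally analytic in $\theta$. Hence $L$ is a union of disjoint circles, on which $\theta=\arg z$ is a local coordinate.

Let $\Gamma$ be the closure of $\{p\in L:\lambda(p)>\mu\}$. It consists of whole circles and of $m/2$ arcs, whose $m$ endpoints are the Fermi points. Let $u$ be the harmonic function with finite Dirichlet integral on $R_+=\{|z|<1\}$ such that
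$$u=0\ \text{ on }\Gamma,\qquad \partial u/\partial|z|=1\ \text{ on }L\setminus\Gamma .$$
Put
$$c=\frac1{4\pi}\int_{R_+}|\nabla u|^2=\frac1{4\pi}\int_Lu\,d\theta=\frac12\sum_{z(p)=0}u(p).\tag{3}$$
The equalities follow from Green's formula and the mean value property. Zeros are counted with multiplicity.

Let $\mathcal P(p)$ be the eigenprojection of $H(z)$ at $p=(z,\lambda)$. It is meromorphic on $R$. We call $H$ *regular* if $\det(\lambda-H(z))$ is irreducible and $\mathcal P\,dz$ has no poles in $R_+$. For given $N$ and $d\ge1$, the regular $H$ contain an open dense set (Section 3).

**Theorem 1.** *Let $H$ be regular and $\Gamma\neq\emptyset$. Then, for $M=nN\to\infty$,*
$$\ln P_M=-cn^2-\frac m8\ln n+\frac m2c_0+\ln\Theta_M+o(1).\tag{4}$$
*The sequence $\Theta_M$ is given by (12) and (20). It is quasi-periodic and lies between two positive constants.*

For nearest-neighbour chains we can treat blocks of every length. Let
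$$(\mathcal Jf)(s)=J_{s-1}f(s-1)+b_sf(s)+J_sf(s+1)$$
have $N$-periodic coefficients $J_s>0$, $b_s\in\mathbb R$. Let $\Sigma$ be its spectrum and $\Sigma_\mu$ the closure of $\Sigma\cap(\mu,\infty)$. Let $P_M$ be the probability that the sites $1,\dots,M$ are empty.

**Theorem 2.** *(a) Every periodic Jacobi matrix is regular. If $\min\Sigma<\mu<\max\Sigma$, then (4) holds as $M\to\infty$ through all integers, with $n=M/N$ and*
$$e^{-cn^2}=\left(\frac{\operatorname{cap}\Sigma_\mu}{\operatorname{cap}\Sigma}\right)^{M^2/2},$$
*where $\operatorname{cap}$ is the logarithmic capacity. Here $m=2$ if $\mu$ is interior to $\Sigma$, and $m=0$ otherwise.*

*(b) Let $N=2$, $b_s=0$, $J_1\ne J_2$ and $|\mu|\le|J_1-J_2|$. Put $\kappa=\min(J_1/J_2,J_2/J_1)$ and $\kappa'=\sqrt{1-\kappa^2}$. Then*
$$P_M\sim\Big(\frac\kappa4\Big)^{M^2/4}\kappa'^{\,1/4}\times
\begin{cases}
(4\kappa)^{-1/4},&M\text{ odd},\\[2pt]
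\sqrt{(1+(-1)^n\kappa')/2},&M=2n,\ J_1>J_2,\\[2pt]
\kappa^{-1}\sqrt{(1-(-1)^n\kappa')/2},&M=2n,\ J_1<J_2.
\end{cases}\tag{5}$$

**Remark.** Formula (5) is accurate already for short blocks. For $\kappa=1/2$ and $M=2$, its last two lines give $0.0312$ and $0.2330$. The exact values are $0.0318$ and $0.2333$ to the same precision.

For an arbitrary $H$ we obtain the leading term. Write $\det(\lambda-H(z))=\prod F_i^{\,d_i}$ with distinct irreducible factors $F_i$, monic in $\lambda$. Each $F_i$ has only real roots when $|z|=1$, so it defines $R_i$, $L_i$, $\Gamma_i$ and, if $\Gamma_i\neq\emptyset$, a rate $c^{(i)}$ as above.

**Theorem 3.** *Let $H$ and $\mu$ be arbitrary. If some $\Gamma_i$ is empty, then $P_{nN}=0$ for large $n$. Otherwise*
$$\ln P_{nN}=-n^2\sum_i d_ic^{(i)}+O(n).$$

The proofs rewrite (1) as a ratio of two Coulomb gas integrals on $R$. For this we use Fay's determinant identity [8] and realize the eigenvectors as half-order differentials, as in the theory of Hardy spaces on bordered surfaces [8, 1]. We then compare the gas on each component of $\Gamma$ with a solvable one.

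Several ingredients of this comparison come from earlier work. The equilibrium parametrization and the Grunsky-type matrix were used for a planar curve by Johansson [9], and for a planar arc by Courteaut, Johansson and Viklund [5]. Summation over filling numbers goes back to Bonnet, David and Eynard [3]; see also [4]. Gaussian linearization of the interaction was used in [12, 9]. Here the passage to the limit rests on a uniform bound for the Legendre ensemble (Lemma 5).

Section 2 treats the Coulomb gas. Theorems 1, 2 and 3 are proved in Sections 3, 4 and 5.

## 2 Asymptotics of a Coulomb gas on arcs of a Riemann surface

In this section $\Gamma\subset L$ is any nonempty union of disjoint components $\Gamma_1,\dots,\Gamma_r$, each a closed arc or a whole circle. We allow $\Gamma=L$, in which case $c=m=0$. Let $g$ be the genus of $R$, and let $D$ be the polar divisor of $z$, of degree $N$.

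Let $A$ be the Abel map, $\tau$ the period matrix, $\vartheta$ the Riemann theta function and $E(p,q)$ the prime form [8]. Put
$$|x|_\tau^2=\operatorname{Im}x\cdot(\operatorname{Im}\tau)^{-1}\operatorname{Im}x,\qquad\|\vartheta\|(x)=|\vartheta(x)|e^{-\pi|x|^2_\tau},$$
$$G_0(p,q)=\ln|E(p,q)|-\pi|A(p)-A(q)|_\tau^2 .$$
We evaluate $E$ in the coordinate $\theta$ on $L$, and in fixed local coordinates elsewhere. For $g=0$ we set $\|\vartheta\|=1$.

We use the following standard facts. The function $\|\vartheta\|$ is well defined on the Jacobian. The kernel $G_0$ is single-valued and symmetric. Near the diagonal of $L\times L$, the difference $G_0(p,q)-\ln|\theta(p)-\theta(q)|$ is smooth, and it vanishes on the diagonal. If $\eta$ is a real measure of total mass zero, then $U_\eta=\int G_0(\cdot,q)\,d\eta(q)$ is a function on $R$ with $\Delta U_\eta=2\pi\eta$. For $\eta$ of finite energy it follows that
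$$-\iint G_0\,d\eta\,d\eta=\frac1{2\pi}\int_R|\nabla U_\eta|^2.\tag{6}$$

Choose the smooth function $\beta$ on $L$ for which
$$G(p,q)=G_0(p,q)-\beta(p)-\beta(q)\quad\text{satisfies}\quad\int_LG(p,q)\,d\theta(q)=0 .$$
The measure $\sum_{q\in D}\delta_q-d\theta/2\pi$ has potential $-\ln^+|z|+\text{const}$. Therefore
$$\sum_{q\in D}G_0(p,q)=N\beta(p)+\text{const},\qquad p\in L.\tag{7}$$

Our object is the integral
$$\mathcal Z_\Gamma(M,y)=\frac1{M!}\int_{\Gamma^M}\|\vartheta\|^2\Big(y+\sum_iA(p_i)\Big)\exp\Big(\sum_{i\ne j}G(p_i,p_j)-2\sum_i\beta(p_i)\Big)\prod_i\frac{d\theta_i}{2\pi},$$
where $y$ lies in the Jacobian. Here $M$ is any positive integer, and $n=M/N$.

We first construct the equilibrium measure. Let $v$ be the sum, with multiplicities, of the Green functions of $R\setminus\Gamma$ with poles at the zeros and poles of $z$. Since $v\circ\sigma=v$, its normal derivative vanishes on $L\setminus\Gamma$. Thus $u=v+\ln|z|$ in $R_+$. Define
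$$d\nu=-\frac{\partial v}{\partial|z|}\frac{d\theta}{2\pi}\quad\text{on }\Gamma,\qquad\nu_a=\nu(\Gamma_a),$$
with the derivative taken from $R_+$. By Hopf's lemma and reflection, the density of $\nu$ is positive and analytic away from the endpoints.

The even extension of $u/2$ to $R$ has Laplacian $2\pi(\nu-d\theta/2\pi)$. Hence $\nu(\Gamma)=N$ and $\int G(\cdot,q)\,d\nu(q)=u/2+\text{const}$ on $L$. The left side has mean zero, so (3) gives
$$\int G(p,q)\,d\nu(q)=-c/N,\qquad p\in\Gamma.\tag{8}$$

Introduce coordinates $t$ and $x$ on each component:

- on a circle, $t\in[0,2\pi)$, $d\nu=\nu_a\,dt/2\pi$ and $x=e^{it}$;
- on an arc, $t\in[0,\pi]$, $d\nu=\nu_a\,dt/\pi$ and $x=2\cos t$.

The coordinate $x$ is an analytic diffeomorphism, also at the endpoints of an arc. To see this, take a local coordinate $s$ in which $L$ is real and the arc is $\{s\ge0\}$. Then $v$ is a positive harmonic function of $\sqrt s$ in an upper half-disc, vanishing on the diameter. Reflection and the symmetry $v\circ\sigma=v$ give $v=\operatorname{Im}(\sqrt s\,f(s))$, with $f$ real analytic and $f(0)>0$. So $\nu([0,s])=\sqrt s\,f(s)/2\pi$. The claim follows because the cosine is even.

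Let $e_\alpha$ run through the functions $l^{-1/2}\cos lt$ and $l^{-1/2}\sin lt$ on each circle, and $(2/l)^{1/2}\cos lt$ on each arc. Here $l=l(\alpha)\ge1$, and each function is extended by zero to the other components. For $p,q$ in the same component,
$$\ln|x(p)-x(q)|=-\sum_\alpha e_\alpha(p)e_\alpha(q).$$
Let $W(p,q)$ equal $G(p,q)-\ln|x(p)-x(q)|$ if $p,q$ lie in the same component, and $G(p,q)$ otherwise. This function is smooth on $\Gamma\times\Gamma$. Writing $1_a$ for the indicator of $\Gamma_a$, expand
$$-W=\sum Q_{ab}\,1_a\otimes1_b+\sum C_{\alpha a}(e_\alpha\otimes1_a+1_a\otimes e_\alpha)+\sum B_{\alpha\alpha'}\,e_\alpha\otimes e_{\alpha'}.$$
The coefficients decrease faster than any power of $l(\alpha)$ and $l(\alpha')$. In particular, the symmetric matrix $B$ is of trace class. For $h\in\mathbb R^r$ and a sequence $X=(X_\alpha)$, put
$$\mathcal W(h,X)=h\cdot Qh+2X\cdot Ch+X\cdot BX,\qquad\mathcal E(h,X)=|X|^2+\mathcal W(h,X).$$

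Let $\boldsymbol\nu=(\nu_a)$. Since $\int e_\alpha\,d\nu=0$, equation (8) says that $C\boldsymbol\nu=0$ and $Q\boldsymbol\nu=(c/N)(1,\dots,1)$. Consequently
$$\mathcal W(n\boldsymbol\nu+h,X)=cn^2+\mathcal W(h,X)\qquad\text{if }\textstyle\sum h_a=0.\tag{9}$$
From now on, $h$ always has sum zero.

There is $0<\delta<1/2$ such that
$$\mathcal E(h,X)\ge2\delta\,(|h|^2+|X|^2),\qquad X\in\ell^2 .\tag{10}$$
Indeed, if $X$ decreases rapidly, there is a measure $\eta$, with smooth density relative to $\nu$, such that $\eta(\Gamma_a)=h_a$ and $\int e_\alpha\,d\eta=X_\alpha$. Then $\mathcal E(h,X)$ is the energy (6), which is positive unless $\eta=0$. By density, $\mathcal E\ge0$. A null vector satisfies $X=-Ch-BX$, so it decreases rapidly and must vanish. Since $\mathcal E$ is the form of the identity plus a compact operator, (10) follows.

We also expand the Abel map on $\Gamma_a$:
$$A(p)=A_a+w_a\frac t{2\pi}+\sum_\alpha A_\alpha e_\alpha(p).$$
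Here $w_a$ is the period of $A$ along $\Gamma_a$ if $\Gamma_a$ is a circle, and $w_a=0$ for an arc. The $A_\alpha$ decrease rapidly. For $k\in\mathbb Z^r$ and $\varphi\in(\mathbb R/\mathbb Z)^r$, set
$$F_{k,y}(X,\varphi)=\|\vartheta\|^2\Big(y+\sum_ak_aA_a+\sum_a\varphi_aw_a+\sum_\alpha X_\alpha A_\alpha\Big).$$
Let $\gamma_\alpha$ be centred Gaussian variables of variance $1/2$ and let $\varphi$ be uniform, all independent. Define
$$\Theta_\Gamma(M,y)=\sum_{k\in\mathbb Z^r,\ \sum k_a=M}\mathbb E\Big[e^{-\mathcal W(h,\gamma)}F_{k,y}(\gamma,\varphi)\Big],\qquad h=k-n\boldsymbol\nu.\tag{11}$$
Completing the square gives
$$\Theta_\Gamma(M,y)=\det(I+B)^{-1/2}\sum_{k\in\mathbb Z^r,\ \sum k_a=M}e^{-\mathcal E_0(h)}\,\mathbb E\,F_{k,y}(Y^h,\varphi).\tag{12}$$
Here $\mathcal E_0(h)=\min_X\mathcal E(h,X)$, and $Y^h$ is Gaussian with mean $-(I+B)^{-1}Ch$ and covariance $\frac12(I+B)^{-1}$. The expectation in (12) is a finite-dimensional integral, since $Y^h$ enters only through $\sum Y^h_\alpha A_\alpha\in\mathbb C^g$.

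Every term of (12) is positive. A holomorphic differential annihilating all the $w_a$ and $A_\alpha$ vanishes along $\Gamma$, hence identically. So the real span $V$ of these vectors satisfies $V+iV=\mathbb C^g$, and $\vartheta$ is nonzero almost everywhere on each translate of $V$. The random argument of $\|\vartheta\|$ has a density on such a translate.

By (10), the series converges uniformly. It is a continuous function of the point
$$\Big(n\boldsymbol\nu\bmod\mathbb Z^r,\ \ y+n\sum_a\nu_aA_a\Big)\tag{13}$$
of the compact set $\{s\in(\mathbb R/\mathbb Z)^r:\sum s_a=0\}\times\operatorname{Jac}R$. Hence $\Theta_\Gamma$ lies between two positive constants.

**Proposition 4.** *As $M\to\infty$, uniformly in $y$,*
$$\mathcal Z_\Gamma(M,y)=e^{-cn^2}\prod_{\Gamma_a\text{ an arc}}\big(e^{c_0}(n\nu_a)^{-1/4}\big)\;\Theta_\Gamma(M,y)\,(1+o(1)).$$

The proof compares $\mathcal Z_\Gamma$ with the ensembles
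$$\frac1{Z_k\,k!}\prod_{i<j}|x_i-x_j|^2\prod_{i=1}^k\frac{|dx_i|}{2\pi}\tag{14}$$
on the unit circle and on $[-2,2]$, where $Z_0=1$. We need the following known results. In all of them $V(t)=\sum_{l\neq0}V_le^{ilt}$ is real and analytic, and sums over $l$ run over $l\ge1$.

**(A)** On the circle, $Z_k=1$, and $\mathbb E\,e^{\sum V(t_i)}$ increases with $k$ to $\exp\sum l|V_l|^2$. This is the strong Szegő theorem together with the monotonicity of Toeplitz determinants [14, Chs. 2 and 6].

**(B)** On $[-2,2]$, $Z_k\sim e^{c_0}k^{-1/4}$ (see [16], or [5, Theorem 1.1]). For even $V$,
$$\mathbb E\,e^{\sum V(t_i)}\to\exp\Big(\tfrac12\sum lV_l^2\Big).$$

**(C)** For even $V$ and $x_i=2\cos t_i$,
$$\mathcal H_k(V):=\frac1{k!}\int_{[0,\pi]^k}\prod_{i<j}(x_i-x_j)^2\prod_ie^{V(t_i)}\frac{dt_i}{2\pi}\ \longrightarrow\ \frac12\exp\Big(\tfrac12\sum lV_l^2+\sum V_{2l}\Big).$$

The limits in (B) and (C) are the Legendre and Chebyshev cases of the Hankel determinant asymptotics in [6, Theorem 1.20]. For (C), note that $\mathcal H_k(0)=1/2$ for $k\ge1$.

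Place independent ensembles (14), with $k_a$ points, on the components $\Gamma_a$. Denote the expectation by $\mathbb E_k$, and put $X_\alpha=\sum_ie_\alpha(p_i)$.

**Lemma 5.** *There is a constant $K$ such that, for all $k\in\mathbb Z_{\ge0}^r$ and all finitely supported real sequences $\omega$,*
$$\mathbb E_k\,e^{2\omega\cdot X}\le K\exp\big(|\omega|^2+K|\omega|_*\big),\qquad|\omega|_*^2=\sum_\alpha l(\alpha)\,\omega_\alpha^2 .$$

*Proof.* It suffices to treat one component with $k\ge1$ points. Put $V=2\sum\omega_\alpha e_\alpha$. On a circle the bound follows from (A). On an arc,
$$\tfrac12\sum lV_l^2=|\omega|^2,\qquad\|V\|^2:=\sum l^2V_l^2=2|\omega|_*^2 .$$

We first show that every $V$ as in (C) satisfies
$$\mathcal H_k(V)\le\frac12\exp\Big(\tfrac12\sum lV_l^2+\sum V_{2l}+k^{-1/2}\|V\|\Big).\tag{15}$$
Let $\langle\cdot\rangle$ be the mean over $0\le t\le2\pi$. Put $S=\exp\sum V_le^{ilt}$, so that $|S|^2=e^V$. We have $\mathcal H_{j+1}/\mathcal H_j=\frac12\langle p_j^2e^V\rangle$, where $p_j$ is the monic orthogonal polynomial of degree $j$ in $2\cos t$.

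For $j\ge1$ take the real function $\phi=e^{ijt}/\bar S+e^{-ijt}/S$. Since $e^{ijt}p_j$ is a polynomial in $e^{it}$ with constant term 1,
$$\langle p_j\phi\,e^V\rangle=2,\qquad\langle\phi^2e^V\rangle=2(1+\epsilon_j),\qquad\epsilon_j=\langle e^{2ijt}S/\bar S\rangle\in\mathbb R.$$
The Cauchy–Schwarz inequality gives $\mathcal H_{j+1}/\mathcal H_j\ge(1+\epsilon_j)^{-1}\ge e^{-|\epsilon_j|}$. Parseval's identity for $(S/\bar S)'$ gives $\sum(2j)^2\epsilon_j^2\le2\|V\|^2$, whence $\sum_{j\ge k}|\epsilon_j|\le k^{-1/2}\|V\|$. Multiplying over $j\ge k$ and using (C), we obtain (15).

Now let $s=k/(k+1)$ and $\tilde V=\ln|1-se^{2it}|$. Then
$$|dx|=|1-e^{2it}|\,dt\le s^{-1/2}e^{\tilde V}dt,$$
and therefore
$$Z_k\,\mathbb E\,e^{\sum V(t_i)}\le\sqrt e\;\mathcal H_k(V+\tilde V).$$
The odd Fourier coefficients of $\tilde V$ vanish, and $\tilde V_{2l}=-s^l/(2l)$. Thus $\|\tilde V\|^2\le k$ and
$$\tfrac12\sum l\tilde V_l^2+\sum\tilde V_{2l}=-\tfrac14\ln(1-s^2)+\tfrac12\ln(1-s)\le-\tfrac14\ln k,$$
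$$\sum lV_l\tilde V_l+\sum V_{2l}=\sum(1-s^l)V_{2l}\le\|V\| .$$
Apply (15) to $V+\tilde V$. By (B), $k^{-1/4}/Z_k$ is bounded, and the lemma follows. $\square$

*Proof of Proposition 4.* Split the integral according to the numbers $k_a$ of points on the components. The behaviour of $G_0$ on the diagonal gives $e^{-2\beta(p)}d\theta=e^{W(p,p)}|dx|$. Also $\sum_{i,j}W(p_i,p_j)=-\mathcal W(k,X)$, where the sum includes $i=j$. By (9) we get the exact formula
$$\mathcal Z_\Gamma(M,y)=e^{-cn^2}\sum_{k\in\mathbb Z_{\geq0}^r,\ \sum k_a=M}\Big(\prod_aZ_{k_a}\Big)\,\mathbb E_k\Big[e^{-\mathcal W(h,X)}F_{k,y}(X,\Phi)\Big].\tag{16}$$
Here $h=k-n\boldsymbol\nu$, and $\Phi_a=\sum_{p_i\in\Gamma_a}t_i/2\pi \bmod 1$ for each circle $\Gamma_a$. The arc components of $\Phi$ and $\varphi$ play no role and are omitted.

We first dominate the integrand. Let $X'$ be the part of $X$ with $l\le l_0$. By the rapid decrease of $B$ and $C$, for $l_0$ large enough,
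$$|\mathcal W(h,X)-\mathcal W(h,X')|\le\delta\Big(|h|^2+|X'|^2+\sum_{l>l_0}l^{-4}X_\alpha^2\Big).$$
Together with (10), applied to $X'$, this gives
$$-\mathcal W(h,X)\le-\delta|h|^2+\sum b_\alpha X_\alpha^2,\qquad b_\alpha=\begin{cases}1-\delta,&l\le l_0,\\ \delta l^{-4},&l>l_0.\end{cases}\tag{17}$$
Choose $\rho>1$ and $\epsilon>0$ with $\sup_\alpha\rho b_\alpha(1+\epsilon l)<1$. Use the identity $e^{s^2}=\mathbb E\,e^{2s\gamma_\alpha}$ and Lemma 5 with $\omega_\alpha=\sqrt{\rho b_\alpha}\,\gamma_\alpha$, first for finitely many $\alpha$. Since $K|\omega|_*\le\epsilon|\omega|_*^2+K^2/(4\epsilon)$, monotone convergence yields
$$\sup_k\,\mathbb E_k\exp\Big(\rho\sum b_\alpha X_\alpha^2\Big)\le\text{const}\cdot\prod_\alpha\big(1-\rho b_\alpha(1+\epsilon l)\big)^{-1/2}<\infty.\tag{18}$$

Next let all $k_a\to\infty$. By (A) and (B), the finite-dimensional distributions of $X$ converge to those of $\gamma$. Lemma 5, with a single nonzero entry $\omega_\alpha=\pm l^{-1/2}$, gives $\mathbb E_kX_\alpha^2\le\text{const}\cdot l$. Hence $X\to\gamma$ in law in the Hilbert space with squared norm $\sum l^{-4}X_\alpha^2$. Both $\mathcal W$ and $F_{k,y}$ are continuous on this space.

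Rotate all the points of a circle $\Gamma_a$ by $2\pi s/k_a$. This preserves their law, adds $s$ to $\Phi_a$, and changes each $X_\alpha$ by a quantity tending to zero in probability. Thus every limit law of $(X,\Phi)$ is invariant under shifts of $\Phi$. It follows that $(X,\Phi)\to(\gamma,\varphi)$ in law.

By (17) and (18), the integrands in (16) are uniformly integrable. Consider any sequence $M\to\infty$ along which $h$ and $y+\sum k_aA_a$ converge. Along it, the expectation in (16) and the corresponding term of (11) have the same limit. By compactness, their difference tends to zero uniformly in $y$ and in bounded $h$.

Finally, on an arc, $Z_{k_a}e^{-c_0}(n\nu_a)^{1/4}$ tends to 1 for bounded $h$, and it is always $O((1+|h|)^{1/4})$. By (17) and (18), the terms with large $|h|$ therefore contribute uniformly little to (16) after division by the prefactor in the proposition. The same holds for (11) by (10) and (12). Since $\Theta_\Gamma$ is bounded below, the proposition follows. $\square$

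## 3 Proof of Theorem 1

Let $\mathcal K$ be the canonical bundle of $R$, and let $\xi$ be a line bundle of degree $g-1$ with no nonzero holomorphic section. Write $\xi$ as a square root of $\mathcal K$ times a flat unitary bundle. Its sections are then half-order differentials with multipliers of modulus one. For two sections, $f_1\bar f_2$ is a density on $L$.

There is a real theta characteristic $\chi$ such that $\vartheta[\chi](A(p)-A(q))/E(p,q)$ is a meromorphic section of $\xi$ in $p$. We have
$$|\vartheta[\chi](x)|\,e^{-\pi|x|_\tau^2}=\|\vartheta\|(e+x),$$
where the point $e$ of the Jacobian is characterized as follows: $\vartheta(e+x)=0$ exactly when the class $\xi-x$ is effective.

Suppose that $nD$ is an integral divisor, of degree $M=nN$. By the Riemann–Roch theorem, $H^0(\xi(nD))$ has dimension $M$.

**Lemma 6.** *For any basis $f_1,\dots,f_M$ of $H^0(\xi(nD))$,*
$$\frac{\det\big(\int_\Gamma f_j\bar f_l\big)}{\det\big(\int_Lf_j\bar f_l\big)}=\frac{\mathcal Z_\Gamma(M,y_M)}{\mathcal Z_L(M,y_M)},\qquad y_M=e-A(nD).\tag{19}$$

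*Proof.* Fay's identity [8, Ch. II] states that
$$\det\big(f_j(p_i)\big)=\text{const}\cdot\vartheta[\chi]\Big(\sum_iA(p_i)-A(nD)\Big)\frac{\prod_{i<j}E(p_i,p_j)}{\prod_i\prod_{q\in nD}E(p_i,q)}.$$
Indeed, both sides are nonzero, antisymmetric, and belong to $H^0(\xi(nD))$ in each variable.

If signs $\epsilon_i$ have sum zero, then $\sum_{i,j}\epsilon_i\epsilon_j|x_i-x_j|_\tau^2=-2|\sum\epsilon_ix_i|_\tau^2$. Applying this to the Abel images of the $p_i$ and of the points of $nD$, we get
$$|\det f_j(p_i)|^2=\text{const}\cdot\|\vartheta\|^2\Big(y_M+\sum_iA(p_i)\Big)\exp\Big(\sum_{i\ne j}G_0(p_i,p_j)-2\sum_i\sum_{q\in nD}G_0(p_i,q)\Big)$$
in the coordinates $\theta_i$. By (7), the exponent equals $\sum_{i\ne j}G(p_i,p_j)-2\sum_i\beta(p_i)+\text{const}$ on $L^M$. Apply Andréief's identity to both determinants in (19). The constants cancel. $\square$

It remains to identify (1) with such a ratio.

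**Lemma 7.** *Let $H$ be regular. There are a bundle $\xi$ as above and sections $\psi_1,\dots,\psi_N$ of $\xi(D)$, without common zeros, such that the column $\psi=(\psi_s)$ is an eigenvector of $H(z)$ and $\psi\psi^*=\mathcal P\,d\theta$ on $L$.*

*Proof.* Define $\xi$ by requiring $\xi(D)$ to be the dual of the bundle of eigenlines. The coordinates of $\mathbb C^N$ then give the sections $\psi_s$.

We have $\mathcal P(\sigma p)=\mathcal P(p)^*$. In particular, $\mathcal P$ is an orthogonal projection on $L$ and has no poles there. By regularity and this symmetry, $\mathcal P\,d(1/z)$ is holomorphic where $|z|>1$. So the polar divisor of $\mathcal P\,dz$ is at most $2D$. As $\mathcal P$ has rank one,
$$\mathcal P\,dz=\psi\,\phi^T,$$
where $\phi$ is a column of holomorphic sections of $\mathcal K\xi^{-1}(D)$.

Regard $\psi$ and $\phi$ as meromorphic sections of $\xi$ and $\mathcal K\xi^{-1}$, and consider
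$$\mathcal S(p,q)=\frac{\phi(q)^T\psi(p)}{z(p)-z(q)} .$$
Fix a generic $p$. The numerator vanishes at the other points $q$ with $z(q)=z(p)$, since $\mathcal P(q)\mathcal P(p)=0$ there. Also $\phi^T\psi=dz$. Hence the only pole of $\mathcal S(p,\cdot)$ is a simple pole at $p$.

If $f\in H^0(\xi)$, the residue theorem for the differential $f\,\mathcal S(p,\cdot)$ gives $f(p)=0$. Thus $H^0(\xi)=0$. Exchanging the roles of $p$ and $q$ gives $H^0(\mathcal K\xi^{-1})=0$. By Riemann–Roch, $\deg\xi=g-1$.

We may now regard $\psi$, $\phi$ and $\overline{\psi\circ\sigma}$ as columns of half-order differentials with multipliers of modulus one. The symmetry of $\mathcal P$ shows that
$$\phi=\Lambda\,z\,\overline{\psi\circ\sigma}$$
for a scalar meromorphic function $\Lambda$ with such multipliers. The column $z\,\overline{\psi\circ\sigma}$ has no zeros, and its polar divisor is exactly $D$. So $\Lambda$ is holomorphic, and $|\Lambda|$ is constant by the maximum principle.

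On $L$ we obtain $d\theta=|\phi^T\psi|=|\Lambda|\,|\psi|^2$. After multiplying $\psi$ by a constant, $|\psi|^2=d\theta$. Since $\psi$ spans the range of the orthogonal projection $\mathcal P$, the lemma follows. $\square$

For almost every $w$ on the unit circle, $\Pi(w)$ is the sum of the $\mathcal P(p)$ over the points $p\in\Gamma$ with $z(p)=w$. The same sum over $p\in L$ is the identity. Hence the matrix in (1) is $1/2\pi$ times the Gram matrix on $\Gamma$ of the sections
$$z^j\psi_s,\qquad0\le j<n,\quad1\le s\le N,$$
and the corresponding matrix on $L$ is the identity. These $M$ sections are therefore a basis of $H^0(\xi(nD))$, and $P_M$ equals the ratio (19).

Proposition 4, applied to $\Gamma$ and to $L$, now gives (4) with
$$\Theta_M=\prod_{\Gamma_a\text{ an arc}}\nu_a^{-1/4}\cdot\frac{\Theta_\Gamma(M,y_M)}{\Theta_L(M,y_M)}.\tag{20}$$
For $y=y_M$, the point (13) depends linearly on $M$. So $\Theta_M$ is a positive continuous function evaluated along an orbit of a translation of a torus. This proves Theorem 1. $\square$

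**Remark.** To see that regularity is generic, put $\tilde H=z^dH$, $\tilde\lambda=z^d\lambda$ and $\tilde F=\det(\tilde\lambda-\tilde H(z))$. Then
$$\mathcal P\,dz=\operatorname{adj}(\tilde\lambda-\tilde H)\,dz/\partial_{\tilde\lambda}\tilde F,$$
which is holomorphic wherever the curve $\tilde F=0$ is smooth. Irreducibility and smoothness of this curve, including its chart at $z=\infty$, are Zariski open conditions on the complex coefficients $H_j$. They hold for a cyclic matrix $\tilde H$ whose $N$ nonzero entries have a product with $2dN$ simple zeros. The coefficients with $H_{-j}=H_j^*$ are a real form of the coefficient space, so the conditions hold on an open dense subset of them.

## 4 Proof of Theorem 2

*(a)* Here $H(z)$ is the restriction of $\mathcal J$ to sequences with $f(s+N)=zf(s)$. By Floquet theory,
$$\det(\lambda-H(z))=J_1\cdots J_N\,\big(\Delta(\lambda)-z-z^{-1}\big),$$
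where $\Delta$ is a polynomial of degree $N$ and $\Sigma=\Delta^{-1}[-2,2]$. The extreme points of $\Sigma$ are simple zeros of $\Delta^2-4$, so the curve is irreducible. The function $\lambda$ maps $R_+$ conformally onto $\overline{\mathbb C}\setminus\Sigma$, and $z$ has a zero of order $N$ at $\lambda=\infty$.

For $N=1$ regularity is obvious. For $N\ge2$,
$$\mathcal P\,dz=\frac{\operatorname{adj}(\lambda-H(z))}{J_1\cdots J_N}\,\frac{z^2\,d\lambda}{z^2-1}.$$
This is holomorphic on $\mathbb C\setminus\Sigma$. Only one entry of $H(z)$ contains $z^{-1}$, so the adjugate is $O(\lambda^{2N-2})$ at infinity. The differential is then $O(\lambda^{-2})\,d\lambda$, which is holomorphic there. Thus $H$ is regular.

Extend the $\psi_s$ of Lemma 7 to all $s$ by $\psi_{s+N}=z\psi_s$. The spectral projection of $\mathcal J$ for $(\mu,\infty)$ has entries $\frac1{2\pi}\int_\Gamma\psi_s\bar\psi_{s'}$.

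We have $D=Np_\infty$ for a single point $p_\infty$. Near this point, $(\psi_s)$ is the solution of $\mathcal J\psi=\lambda\psi$ that decays as $s\to-\infty$, so $\psi_s/\psi_{s+1}=J_s/\lambda+O(\lambda^{-2})$. The largest pole order among $\psi_1,\dots,\psi_N$ is $N$. Hence $\psi_s$, as a section of $\xi$, has a pole of order exactly $s$ at $p_\infty$ for every $s\ge1$.

So for every $M$, the sections $\psi_1,\dots,\psi_M$ are a basis of $H^0(\xi(Mp_\infty))$. Lemma 6 and Proposition 4 give (4) and (20), with $n=M/N$.

Let $g_\Sigma$ and $g_{\Sigma_\mu}$ be the Green functions of the complements of $\Sigma$ and $\Sigma_\mu$, with pole at infinity. In $R_+$ we have $\ln|z|=-Ng_\Sigma(\lambda)$ and $v=Ng_{\Sigma_\mu}(\lambda)$. Then (3) gives
$$c=\frac N2\,u\big|_{\lambda=\infty}=\frac{N^2}2\ln\frac{\operatorname{cap}\Sigma}{\operatorname{cap}\Sigma_\mu}.$$
Finally, $\lambda:L\to\Sigma$ is two-to-one except over the endpoints of $\Sigma$. This gives the value of $m$.

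*(b)* Now $\Sigma_\mu=[\,|J_1-J_2|,\,J_1+J_2]$ and $\Sigma=\Sigma_\mu\cup(-\Sigma_\mu)$. Their capacities are $\frac12\min(J_1,J_2)$ and $\sqrt{J_1J_2}$. So $c=\ln(4/\kappa)$ and $m=0$, and it remains to compute (20).

The curve $\lambda^2=(J_1+J_2z)(J_1+J_2/z)$ is branched over $z=0,-\kappa,-1/\kappa,\infty$. Let $\mathsf K,\mathsf K'$ be the complete elliptic integrals of modulus $\kappa$. The curve is uniformized by
$$z=-\kappa\operatorname{sn}^2(2\mathsf Kw),\qquad w\in\mathbb C/(\mathbb Z+\tau\mathbb Z),\qquad\tau=i\mathsf K'/\mathsf K .$$
Take $A=w$. The four branch points are $w=0,\ \frac12,\ \frac{1+\tau}2,\ \frac\tau2$, in the order listed. The set $L$ consists of the two circles $\operatorname{Im}w=\pm\frac14\operatorname{Im}\tau$, and $\Gamma$ is one of them. In the coordinate $2\pi w$, the surface $R_+$ is a cylinder of circumference $2\pi$ and height $\ell=\pi\operatorname{Im}\tau$. Put $q=e^{-\ell}$.

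The section $\psi_1$ of $\xi(p_\infty)$ has exactly one zero. Since $\psi_2/\psi_1=\lambda/(J_1+J_2/z)$, this zero is the branch point over $z=-J_2/J_1$. So the class of $\xi$ is $(1-\tau)/2$ if $J_1>J_2$, and $1/2$ if $J_1<J_2$. The zero of $\vartheta$ is $(1+\tau)/2$. Therefore
$$e=\frac{\varepsilon\tau}2,\qquad y_M=\frac{(\varepsilon-M)\tau}2,\qquad\varepsilon=\begin{cases}0,&J_1>J_2,\\1,&J_1<J_2.\end{cases}$$

The number $\det(I+B)$ is the determinant of the energy (6) relative to the form $|X|^2$, on measures of mass zero on each circle. It does not depend on the angular coordinates used to define $|X|^2$. To see this, write such a measure on one circle as $df$. Then $|X|^2=\pi\int f\,d(\mathsf H_tf)$, where $\mathsf H_t$ is the conjugation operator in the coordinate $t$. On functions modulo constants, $\mathsf H_t^2=-I$.

If $s$ is another smooth angular coordinate with the same orientation, the two forms are related by the positive operator $\mathsf T=\mathsf H_t^{-1}\mathsf H_s$. The two logarithmic kernels differ by a smooth function, so $\mathsf T-I$ is of trace class. Since $\mathsf H_t\mathsf T\mathsf H_t^{-1}=\mathsf T^{-1}$, we get $\det\mathsf T=1$, as claimed.

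We may thus use the coordinate $2\pi\operatorname{Re}w$ and separate variables on the cylinder. On each of the two modes of frequency $l$, the energy of a measure on $L$ has the relative matrix
$$\begin{pmatrix}\coth l\ell&1/\sinh l\ell\\1/\sinh l\ell&\coth l\ell\end{pmatrix},$$
whose rows correspond to the two circles. Hence $\det(I+B)^{-1/2}$ equals $\prod_{l\ge1}\tanh l\ell$ for $\Gamma$, and equals 1 for $L$. The least energy of charges $j$ and $-j$ on the two circles is attained by uniform distributions, and is $\mathcal E_0=\ell j^2/2$.

The vectors $A_\alpha$ are real and $w_a=\pm1$. So the expectation in (12) is a mean over a horizontal circle:
$$\int_0^1\|\vartheta\|^2(x+s\tau)\,dx=\sum_{i\in\mathbb Z}q^{2(i+s)^2}=:T_2(s).$$
Also put $T_1(s)=\sum_{i\in\mathbb Z} q^{(i+s)^2}$. Both functions are even and have period 1. With $s_0=(\varepsilon-M)/2$ we obtain
$$\Theta_\Gamma=T_2\Big(\frac{2\varepsilon+M}4\Big)\prod_{l\ge1}\tanh l\ell,$$
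$$\Theta_L=\sum_{j\in\mathbb Z+M/2}q^{j^2/2}\,T_2\Big(s_0+\frac j2\Big)=T_1\Big(\frac\varepsilon2\Big)T_1\Big(\frac{\varepsilon+M}2\Big).$$
The last step uses $\frac12j^2+2(x+\frac j2)^2=x^2+(x+j)^2$ with $x=i+s_0$.

Let $\vartheta_3=T_1(0)$. The classical identities of Jacobi and Landen give
$$T_1(\tfrac12)=\sqrt\kappa\,\vartheta_3,\qquad\prod_{l\ge1}\tanh l\ell=\kappa'^{\,1/4}\vartheta_3,$$
$$T_2(0)=\sqrt{\tfrac{1+\kappa'}2}\,\vartheta_3,\qquad T_2(\tfrac12)=\sqrt{\tfrac{1-\kappa'}2}\,\vartheta_3,\qquad T_2(\tfrac14)=\frac{\kappa^{1/4}}{\sqrt2}\,\vartheta_3 .$$
Substituting these into $\Theta_\Gamma/\Theta_L$ yields (5). $\square$

## 5 Proof of Theorem 3

The matrix $H(z)$ is diagonalizable on the unit circle, hence for generic $z$. Let $\mathcal P_i(p)$ be its eigenprojection at $p\in R_i$. It is meromorphic, has rank $d_i$, and is an orthogonal projection on $L_i$.

Suppose that $\Gamma_i=\emptyset$. The sum of $\mathcal P_i$ over the fibres of $z$ is then a nonzero rational matrix annihilated by $\Pi$. Clearing denominators in a nonzero column gives a vector polynomial in the kernel of $\Pi$. Hence (1) vanishes for large $n$.

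Now let all $\Gamma_i$ be nonempty. On each $R_i$ choose a line bundle $\xi_i$ of degree $g_i-1$ without nonzero holomorphic sections. Let $D_i$ be the polar divisor of $z$, of degree $N_i$, and let $f_{i1},\dots,f_{iN_i}$ be a basis of $H^0(\xi_i(D_i))$.

No nonzero combination of the $f_{il}$ vanishes on a whole fibre $z=w$, since division by $z-w$ would give a section of $\xi_i$. So the matrix $(f_{il}(p))_{z(p)=w}$ is invertible for every finite unramified fibre, in particular for $|w|=1$. It follows that the $z^jf_{il}$, $0\le j<n$, are a basis of $H^0(\xi_i(nD_i))$. It also follows that every meromorphic section of $\xi_i$ is a unique combination of the $f_{il}$ with coefficients rational in $z$.

Choose a combination $f_i$ of the $f_{il}$ without zeros on $L_i$. Choose also a constant $d_i\times N$ matrix $Y_i$ such that $Y_i\mathcal P_i(p)$ has rank $d_i$ on all of $L_i$. Generic choices work: at each point the exceptional choices have real codimension at least two, while $L_i$ has dimension one.

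Since $\sum d_iN_i=N$, the equations
$$f_i(p)\,Y_i\mathcal P_i(p)\,x=\sum_lf_{il}(p)\,\big(U(z)x\big)_{il},\qquad x\in\mathbb C^N,\quad(Ux)_{il}\in\mathbb C^{d_i},$$
define a rational $N\times N$ matrix $U(z)$. On the unit circle it has no poles. It is invertible there, because the $\mathcal P_i(p)$ over a given $z$ sum to the identity.

For $\mathbb C^N$-valued functions $x$ on the circle, put
$$\mathfrak a(x)=\int\langle\Pi x,x\rangle\,d\theta,\qquad\mathfrak b(x)=\int|x|^2d\theta,$$
$$\mathfrak a'(x)=\sum_i\int_{\Gamma_i}\Big|\sum_lf_{il}\,x_{il}\Big|^2,\qquad\mathfrak b'(x)=\sum_i\int_{L_i}\Big|\sum_lf_{il}\,x_{il}\Big|^2 .$$
The determinant of $\mathfrak a$ relative to $\mathfrak b$, on vector polynomials of degree less than $n$, is $P_{nN}$. Let $P'_n$ be the same determinant for $\mathfrak a'$ and $\mathfrak b'$. It is a product of ratios (19), the $i$-th taken $d_i$ times. By Proposition 4,
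$$\ln P'_n=-n^2\sum_i d_ic^{(i)}+O(\ln n).\tag{21}$$

Let $\hat U$ be $U$ multiplied by a common denominator without zeros on the circle. Then $\mathfrak a'(\hat Ux)$ is bounded above and below by constant multiples of $\mathfrak a(x)$, and likewise for $\mathfrak b'$ and $\mathfrak b$. For a fixed $n_0$, the matrix $\hat U$ maps polynomials of degree less than $n$ injectively into those of degree less than $n+n_0$.

Since $0\le\mathfrak a'\le\mathfrak b'$, restriction to a subspace can only increase the relative determinant, by the interlacing of eigenvalues. Hence
$$P_{nN}\ge e^{-O(n)}P'_{n+n_0}.$$
The same argument with $U^{-1}$ gives $P'_n\ge e^{-O(n)}P_{(n+n_1)N}$ for a fixed $n_1$. These two inequalities and (21) prove the theorem. $\square$
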